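# The top Hochschild homology of quantum SL(N) as an iterated kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadfield and Krähmer proved that $H_{N^2-1}(A,A_\sigma)\cong k$, where $A=k_q[SL(N)]$ and $\sigma$ is the modular automorphism. We give a short proof from the PBW theorem and the long exact sequence for Tor. It needs no duality theorem, no spectral sequence, and no Koszul, noetherian or Gorenstein property. Poincaré duality comes out as a corollary.

## 1. The result and its history

Let $k$ be a field, $q\in k^\times$, $N\ge2$ and $d=N^2-1$. Let $B=k_q[M(N)]$ be the graded algebra with generators $u_{ij}$ $(1\le i,j\le N)$ and relations, for $i<i'$ and $j<j'$,

$$u_{ij}u_{ij'}=q\,u_{ij'}u_{ij},\qquad u_{ij}u_{i'j}=q\,u_{i'j}u_{ij},\qquad u_{ij'}u_{i'j}=u_{i'j}u_{ij'},$$

$$u_{ij}u_{i'j'}-u_{i'j'}u_{ij}=(q-q^{-1})\,u_{ij'}u_{i'j}.$$

Put $D=\sum_{\pi\in S_N}(-q)^{l(\pi)}u_{1\pi(1)}\cdots u_{N\pi(N)}$ and $A=B/(D-1)$. Let $\sigma$ be the automorphism of $A$ given by

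$$\sigma(u_{ij})=q^{2(N+1-i-j)}u_{ij}.$$

For $q$ not a root of unity, this is the modular automorphism of the Haar functional (see [KS, §11.3] and [HK]). The bimodule $A_\sigma$ is $A$ with right multiplication twisted by $\sigma$.

**Theorem.**

**(a)** *For every $A$-bimodule $M$, we have $H_n(A,M)=0$ for $n>d$, and there is a natural isomorphism*

$$H_d(A,M)\cong\{m\in M: ma=\sigma(a)m\ \text{ for all }a\in A\}.$$

**(b)** *If $q$ is not a root of unity, then $H_{N^2-1}(A,A_\sigma)\cong k$.*

### Previous proofs

Part (b) is the main theorem of Hadfield and Krähmer [HK]. They use Koszul duality for $B$, Farinati's localization theorem to reach quantum $GL(N)$, and the Levasseur–Stafford decomposition with a Künneth theorem to reach $A$. They then apply Van den Bergh's duality theorem [vdB]. That $A$ is smooth, that $A^e$ is noetherian and that the centre $Z(A)$ is $k$ are quoted from the literature. The Koszul step can now be replaced by results on Ore extensions [LWW, GY].

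The simplest earlier proof I know is that of Brown and Zhang [BZ, Theorem 3.4 and §§6.5–6.6]. It starts from the theorem that $A$ is noetherian and Artin–Schelter Gorenstein, of global dimension $d$. The Feng–Tsygan isomorphism [FT] and Ischebeck's spectral sequence then express $H_d$ in terms of the homological integral $\operatorname{Ext}^d_A(k,A)$ of Lu, Wu and Zhang [LWZ]. Finally, the integral is computed by factoring out the off-diagonal generators in turn.

### What is new

The contribution is the proof. Factoring out generators one at a time, which Brown and Zhang use to identify the twist, already computes the whole top Tor group with arbitrary coefficients. Each step replaces a subspace of the coefficient module by the kernel of one operator (Proposition 3). This removes both the structure theorem for $A$ and the duality between Tor and Ext.

A single monomial order supplies the required non-zero-divisors and also the centre. Lemmas 2 and 4 are known, and are reproved so that no part of the work is left to a citation.

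### Facts used

Besides basic homological algebra, we use only the following facts from the construction of $A$. See [KS, §9.2], or [PW] with $q$ replaced by $q^{-1}$.

* **PBW.** For some ordering of the $u_{ij}$, the ordered monomials form a basis of $B$.
* **Hopf structure.** $D$ is central in $B$, and $A$ is a Hopf algebra with
$$\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj},\qquad \varepsilon(u_{ij})=\delta_{ij},\qquad S^2(u_{ij})=q^{2(i-j)}u_{ij}.$$

We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$. Since $\sum_i(N+1-2i)=0$, the formula

$$\chi(u_{ij})=\delta_{ij}\,q^{2(N+1-2i)}$$

defines a character of $A$. We have

$$\sigma(a)=\chi(a_{(1)})\,S^2(a_{(2)}),\tag{1}$$

because the right side is an algebra map with the required values on the generators.

## 2. Ordering the generators

List the $u_{ij}$ as $g_1,\dots,g_{N^2}$ in order of **weakly decreasing distance $|i-j|$ from the diagonal**, ending with $u_{11},\dots,u_{NN}$. The first $r=N^2-N$ generators are the off-diagonal ones. Put

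$$\langle u_{ij},u_{i'j'}\rangle=\delta_{ii'}\operatorname{sgn}(j'-j)+\delta_{jj'}\operatorname{sgn}(i'-i).$$

If $i<i'$ and $j<j'$, then $i-j$ and $i'-j'$ both lie strictly between $i-j'$ and $i'-j$. Hence one of $u_{ij'},u_{i'j}$ precedes both $u_{ij}$ and $u_{i'j'}$. So the relations take the form

$$g_sg_t=q^{\langle g_s,g_t\rangle}g_tg_s+\lambda\, g_eg_f,\qquad\text{where }\lambda=0\text{ or }\min(e,f)<\min(s,t).\tag{2}$$

The *content* of a word in the generators is the vector $\alpha\in\mathbb N^{N^2}$ that counts its letters. Order these vectors lexicographically, and put

$$g^\alpha=g_1^{\alpha_1}g_2^{\alpha_2}\cdots,\qquad \langle g,\alpha\rangle=\sum_t\alpha_t\langle g,g_t\rangle .$$

By (2), swapping two adjacent letters changes a word only by a power of $q$, modulo words of the same length and larger content. There are finitely many contents of each length. By descending induction, a word of content $\alpha$ is therefore a power of $q$ times $g^\alpha$, plus a combination of monomials $g^\beta$ with $\beta>\alpha$. Thus the $g^\alpha$ span $B$. By PBW and a dimension count in each degree, they form a basis.

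For $0\ne b\in B$, let $\nu(b)$ be the smallest exponent that occurs in $b$. The same swapping rule gives, for nonzero $b,b'$ and any generator $g$,

$$\nu(bb')=\nu(b)+\nu(b'),\qquad \text{lowest term of }gb=q^{\langle g,\nu(b)\rangle}\cdot\text{lowest term of }bg.\tag{3}$$

It also shows that the ideal $I_s=(g_1,\dots,g_s)$ is spanned by the $g^\alpha$ with $(\alpha_1,\dots,\alpha_s)\neq0$. So a nonzero $b$ lies outside $I_s$ exactly when $\nu(b)$ begins with $s$ zeros. By (3), **each $B/I_s$ is a domain**, including $B/I_0=B$.

Now put

$$x_s=g_s-\varepsilon(g_s),\qquad A_s=A/(x_1,\dots,x_s),\qquad c_s(g)=\begin{cases}q^{\langle g,g_s\rangle}&\text{if }s\le r,\\ 1&\text{if }s>r.\end{cases}$$

**Lemma 1.** *For $1\le s\le d$, the element $x_s$ is a non-zero-divisor in $A_{s-1}$, and $gx_s=c_s(g)\,x_sg$ in $A_{s-1}$ for every generator $g$. Moreover, $A_d=A/\ker\varepsilon=k$.*

*Proof.* Let $s\le r$, so that $x_s=g_s$. By (2), the commutation rule holds already in $B/I_{s-1}$. In particular, the ideal generated there by $g_s$ consists of the left multiples of $g_s$.

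Suppose that $bg_s=(D-1)y$ in $B/I_{s-1}$. In the graded domain $B/I_s$ we have $(D-1)y=0$ and $D-1\ne0$, so $y=0$. Hence $y=y'g_s$ in $B/I_{s-1}$, and cancelling $g_s$ gives $b=(D-1)y'$. Thus right multiplication by $g_s$ is injective on $A_{s-1}$. The argument for left multiplication is symmetric.

For $s>r$, note that the presentation of $A$ gives

$$A_r=k[u_{11},\dots,u_{NN}]/(u_{11}\cdots u_{NN}-1)=k[u_{11}^{\pm1},\dots,u_{N-1,N-1}^{\pm1}].$$

The remaining steps set the variables of this commutative Laurent ring equal to $1$, one at a time, and the assertions are clear. ∎

The next lemma is the standard leading-term computation of the centre. The equality $Z(B)=k[D]$ goes back to [NYM].

**Lemma 2.** *If $q$ is not a root of unity, then $Z(A)=k$.*

*Proof.* Let $b\in B$ be nonzero, homogeneous and central, and write $\alpha=\nu(b)$ as a matrix $(\alpha_{ij})$. By (3), $\langle u_{ij},\alpha\rangle=0$ for all $i,j$. For $i=j$ this says

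$$\sum_{l>i}(\alpha_{il}+\alpha_{li})=\sum_{l<i}(\alpha_{il}+\alpha_{li}).$$

The entries are nonnegative, so taking $i=1,2,\dots$ in turn shows that $\alpha$ is diagonal. For $i\ne j$ the condition now says $\alpha_{ii}=\alpha_{jj}$. So $\alpha$ is $p$ times the identity matrix, where $\deg b=pN$. In other words, $\nu(b)=\nu(D^p)$.

Choose $\lambda\in k$ so that $g^\alpha$ does not occur in $b-\lambda D^p$. This element is again central and homogeneous of degree $pN$, so by the preceding paragraph it is zero. Thus $b=\lambda D^p$.

The algebra $A$ is $\mathbb Z/N$-graded, and hence so is its centre. Let $z\in Z(A)$ be homogeneous for this grading. Multiplying the components of a lift of $z$ by suitable powers of $D$, we obtain a homogeneous lift $b\in B$. Each commutator $[g,b]$ is homogeneous and lies in $(D-1)B$. Since $B$ is a graded domain, a nonzero multiple of $D-1$ is never homogeneous. Hence $b$ is central, and $z\in k$. ∎

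## 3. The top Tor group

**Proposition 3.** *For every right $A$-module $V$, we have $\operatorname{Tor}^A_n(V,k)=0$ for $n>d$, and there is a natural isomorphism*

$$\operatorname{Tor}^A_d(V,k)\cong\{v\in V: va=\chi(a)v\ \text{ for all }a\in A\}.$$

*Proof.* For $1\le s\le d$, Lemma 1 gives an exact sequence of left $A$-modules

$$0\longrightarrow A_{s-1}\xrightarrow{\ b\,\mapsto\, bx_s\ }A_{s-1}\longrightarrow A_s\longrightarrow0.\tag{4}$$

Put $T_s=\operatorname{Tor}_s^A(V,A_s)$. Right multiplication on $A_s$ makes $T_s$ a right $A_s$-module. Start from $A_0=A$ and $T_0=V$. By induction, the long exact sequence of (4) shows that $\operatorname{Tor}_n^A(V,A_s)=0$ for $n>s$, and that

$$0\longrightarrow T_s\xrightarrow{\ \partial\ }T_{s-1}\xrightarrow{\ x_s\ }T_{s-1}\tag{5}$$

is exact. We may thus regard $T_d\subseteq\dots\subseteq T_0=V$ as subspaces, naturally in $V$.

It remains to see how a generator $g$ acts on them. By Lemma 1, we get an endomorphism of (4) by multiplying on the right by $c_s(g)^{-1}g$ in the first term and by $g$ in the other two. By naturality of $\partial$, the action of $g$ on $T_s$ is $c_s(g)^{-1}$ times the restriction of its action on $T_{s-1}$. In terms of the original action on $V$, it is

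$$v\longmapsto C_s(g)^{-1}\,vg,\qquad\text{where } C_s(g)=c_1(g)\cdots c_s(g).$$

So $x_s=g_s-\varepsilon(g_s)$ kills $v\in T_{s-1}$ exactly when

$$vg_s=\varepsilon(g_s)\,C_{s-1}(g_s)\,v.$$

The scalar on the right is $\chi(g_s)$. Indeed, both vanish if $g_s$ is off the diagonal. If $g_s=u_{ii}$, its row and column contain $2(N-i)$ generators to its right or below it, and $2(i-1)$ to its left or above it. Therefore

$$C_{s-1}(u_{ii})=q^{2(N-i)-2(i-1)}=\chi(u_{ii}).$$

By (5), $T_d$ consists of the $v\in V$ with $vg_s=\chi(g_s)v$ for all $s\le d$. The equation for the last generator $g_{d+1}=u_{NN}$ holds automatically on $T_d$, since $x_{d+1}=0$ in $A_d$. As $A_d=k$, this proves the proposition. ∎

## 4. Proof of the Theorem

For a bimodule $M$, let $M'$ be $M$ with the right action $m\cdot a=S(a_{(2)})\,m\,a_{(1)}$.

**Lemma 4** (Feng–Tsygan [FT]). *There is a natural isomorphism $H_n(A,M)\cong\operatorname{Tor}^A_n(M',k)$.*

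*Proof.* Map the Hochschild complex $M\otimes A^{\otimes n}$ to the bar complex $M'\otimes A^{\otimes n}$ by

$$m\otimes a^1\otimes\dots\otimes a^n\longmapsto a^1_{(2)}\cdots a^n_{(2)}\,m\otimes a^1_{(1)}\otimes\dots\otimes a^n_{(1)}.$$

This commutes with the zeroth face map because $(a_{(2)}m)\cdot a_{(1)}=ma$. It commutes with the inner faces because $\Delta$ is multiplicative, and with the last face because $\varepsilon(a_{(1)})a_{(2)}=a$. Its inverse is given by the same formula, with $S$ applied to the product $a^1_{(2)}\cdots a^n_{(2)}$. ∎

**Proof of (a).** By Lemma 4 and Proposition 3, $H_n(A,M)=0$ for $n>d$, and $H_d(A,M)$ is the space of $m\in M$ with $m\cdot a=\chi(a)m$ for all $a$. For such an $m$, formula (1) gives

$$ma=S^2(a_{(3)})S(a_{(2)})\,m\,a_{(1)}=S^2(a_{(2)})\,(m\cdot a_{(1)})=\sigma(a)m.$$

Conversely, if $ma=\sigma(a)m$ for all $a$, then

$$m\cdot a=S(a_{(2)})\sigma(a_{(1)})\,m=\chi(a_{(1)})\,S(a_{(3)})S^2(a_{(2)})\,m=\chi(a)m.$$

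**Proof of (b).** For $M=A_\sigma$, the condition in (a) reads $m\,\sigma(a)=\sigma(a)\,m$ in the algebra $A$. So $H_d(A,A_\sigma)\cong Z(A)$, which is $k$ by Lemma 2. ∎

## 5. A by-product: Poincaré duality

The proof of the Theorem is complete. We add that the same exact sequences give the duality from which [HK] deduced it.

**Corollary.** *For every $q\in k^\times$ and every bimodule $M$, there are natural isomorphisms*

$$H^n(A,M)\cong H_{d-n}(A,A_\sigma\otimes_AM).$$

*In particular, $A$ has projective dimension $d$ over $A^e$, and $H^n(A,A^e)$ is $A_\sigma$ for $n=d$ and zero otherwise.*

*Proof.* The functor $A_\sigma\otimes_A-$ is the autoequivalence that twists the left action by $\sigma^{-1}$. By part (a), the right-hand sides for $n\geq0$ form a cohomological $\delta$-functor whose term in degree zero is $H^0(A,M)$. By uniqueness of universal $\delta$-functors, it suffices to show that $H_n(A,M)=0$ when $M$ is injective and $n<d$.

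First, $M'$ is then injective. Give the free bimodule $P=A\otimes A$ the commuting left action $a(b\otimes c)=bS(a_{(2)})\otimes a_{(1)}c$, so that $M'=\operatorname{Hom}_{A^e}(P,M)$. The module $P$ is free for this action, because the map $c\otimes b\mapsto c(b\otimes1)$ has inverse $b\otimes c\mapsto c_{(1)}\otimes bS^2(c_{(2)})$. Hence $\operatorname{Hom}_A(-,M')=\operatorname{Hom}_{A^e}(-\otimes_AP,M)$ is exact.

Now take $V=M'$ in the proof of Proposition 3. We show by induction that $T_s$ is injective over $A_s$ and that $\operatorname{Tor}_n^A(V,A_s)=0$ for $n\ne s$. Both hold for $s=0$.

The non-zero-divisor $x_s$ acts surjectively on the injective module $T_{s-1}$, so the long exact sequence of (4) gives the vanishing. The kernel of $x_s$ on $T_{s-1}$ is the injective $A_s$-module $\operatorname{Hom}_{A_{s-1}}(A_s,T_{s-1})$. By Lemma 1, the rule $x_sa=\tau(a)x_s$ defines an automorphism $\tau$ of $A_{s-1}$, which descends to $A_s$. The module $T_s$ is the twist of that kernel by $\tau$, so it is injective too.

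The case $s=d$ and Lemma 4 give the duality. The last assertions follow by taking $n>d$, and by taking $M=A^e$ and using naturality. ∎
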